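\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\QT}{\mathrm{QT}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tU}{\widetilde U_0}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}

\title[Quasimorphisms, quasitraces, and boundedness]{Quasimorphisms, quasitraces, and boundedness of groups of unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

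\begin{document}

\begin{abstract}
For every unital C*-algebra $A$, we identify the continuous homogeneous quasimorphisms on the universal cover of $U_0(A)$ with the differences of 2-quasitraces on $A$. Traces correspond to the de la Harpe-Skandalis determinants. We then prove that these quasimorphisms compute the exponential length up to an additive error of $2\pi(\rc(A)+4)$, where $\rc(A)$ is the radius of comparison. No assumption on simplicity or stable rank is needed. In particular, an exact C*-algebra with a trace and finite radius of comparison has a bounded special unitary group and finite exponential rank. We apply this to bounded normal generation. We also show that bounded normal generation fails for some simple $\mathcal Z$-stable C*-algebras, the obstruction being their nonlinear quasitraces.
\end{abstract}

\maketitle

\section{Introduction}

Given a unital C*-algebra $A$, write $U_0(A)$ for the identity component of its unitary group. The special unitary group $SU_0(A)$ is generated by the unitaries $e^{ih}$ with $h\in\overline{[A,A]}\cap A_{\sa}$, and it is metrized by the exponential length in these generators. For $A=M_n(\C)$ we get $SU(n)$, whose diameter is at most $2\pi$ for all $n$. So, seen from afar, the universal cover of $U(n)$ is a line parametrized by the determinant. In this paper we ask what becomes of this picture for a general C*-algebra.

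The question has algebraic content. Chand and Robert \cite{CR} proved that if $A$ is simple, then the commutator subgroup of $U_0(A)$ is simple modulo its center. They went on to study \emph{bounded normal generation} (BNG). A group has this property if, for each $g\neq1$, every element is a product of a bounded number of conjugates of $g^{\pm1}$. Their standing hypothesis is \emph{bounded commutators generation}: there are $m$ and $C$ such that each $h\in\overline{[A,A]}$ is a sum of $m$ commutators $[x,y]$ with $\|x\|\|y\|\leq C\|h\|$. Under this hypothesis they reduced BNG for $SU_0(A)$ modulo its center to the boundedness of $SU_0(A)$. They proved boundedness for simple C*-algebras with stable rank one, strict comparison by traces, and finite exponential rank \cite[Theorem 7.5]{CR}. They also showed that it fails for an AH algebra with a unique trace. Earlier bounds on exponential rank and length concern homogeneous, AH, or classifiable algebras; see \cite{Phillips,Lin,LLV}.

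We first determine, with no hypothesis on $A$, all the invariants that behave like a determinant on a large scale. A \emph{homogeneous quasimorphism} on a group is a real function $\phi$ such that $\phi(g^n)=n\phi(g)$ for all $n\in\mathbb Z$ and whose defect $\sup_{g,g'}|\phi(gg')-\phi(g)-\phi(g')|$ is finite. Let $\tU(A)$ be the universal covering group of $U_0(A)$. For $h\in A_{\sa}$, let $\exp(ih)\in\tU(A)$ be the class of the path $(e^{ith})_{0\leq t\leq1}$. To a homogeneous quasimorphism $\phi$ on $\tU(A)$ we attach the function
\[
\zeta_\phi(h)=\phi(\exp(ih))\qquad(h\in A_{\sa}).
\]
By a quasitrace we always mean a bounded 2-quasitrace.

\begin{theoremA}\label{mainQM}
Let $A$ be a unital C*-algebra.
\begin{enumerate}[(i)]
\item The map $\phi\mapsto\zeta_\phi$ is a bijection from the continuous homogeneous quasimorphisms on $\tU(A)$ onto the differences of quasitraces on $A$. Moreover, $\phi$ is a homomorphism if and only if $\zeta_\phi$ is additive.
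\item If $A$ has bounded commutators generation, then every homogeneous quasimorphism on $\tU(A)$ is the sum of a continuous one and a homomorphism.
\end{enumerate}
\end{theoremA}

We denote the quasimorphism corresponding to a quasitrace $\tau$ by $\rot_\tau$ and call it the \emph{rotation number}. For a trace it is, up to normalization, the determinant of de la Harpe and Skandalis \cite{HS}. By Bavard duality \cite{Bavard}, the theorem shows that under bounded commutators generation \emph{the stable commutator length of $\tU(A)$ vanishes if and only if every quasitrace on $A$ is a trace}. The latter holds for exact C*-algebras, by Haagerup's theorem \cite{Haagerup}. Kaplansky's question whether it always holds was recently answered in the negative by OpenAI \cite{OpenAI}; see also \cite{BR}.

Our second theorem says that, under a mild comparison hypothesis, rotation numbers account for all of the exponential length. For $g\in\tU(A)$ set
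\[
\el(g)=\inf\Big\{\sum_j\|h_j\|: g=\prod_j\exp(ih_j)\Big\},\qquad
\rho(g)=\sup_{\tau\in\QT(A)}|\rot_\tau(g)|,
\]
where $\QT(A)$ is the set of normalized quasitraces. Let $\rc(A)$ be the radius of comparison of Toms \cite{Toms}.

\begin{theoremA}\label{mainlength}
Let $A$ be a unital C*-algebra with $\QT(A)\neq\varnothing$. Then
\[
\rho(g)\leq\el(g)\leq\rho(g)+2\pi(\rc(A)+4)\qquad\text{for all }g\in\tU(A).
\]
\end{theoremA}

The counterexample in \cite{CR} shows that $\el-\rho$ can be unbounded when $\rc(A)=\infty$. When the radius of comparison is finite, we obtain an exact criterion for boundedness. Let $\widetilde{SU}_0(A)$ be the kernel of the determinant homomorphism
\[
\Delta\colon\tU(A)\to A_{\sa}/(\overline{[A,A]}\cap A_{\sa}),
\]
which sends $\exp(ih)$ to the class of $h$ (\cite{HS}). This kernel maps onto $SU_0(A)$.

\begin{theoremA}\label{mainBNG}
Let $A$ be a unital C*-algebra with $\QT(A)\neq\varnothing$ and $\rc(A)<\infty$. Then $\widetilde{SU}_0(A)$ is bounded if and only if every quasitrace on $A$ is a trace. In this case:
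\begin{enumerate}[(i)]
\item $SU_0(A)$ has diameter at most $2\pi(\rc(A)+4)$, and $A$ has exponential rank at most $2\,\rc(A)+10$.
\item If $A$ is simple and has bounded commutators generation, then $SU_0(A)/Z(SU_0(A))$ has BNG.
\end{enumerate}
\end{theoremA}

Thus, of the three hypotheses in the boundedness theorem of Chand and Robert, stable rank one can be dropped, finite exponential rank becomes a conclusion, and strict comparison can be relaxed to comparison with a fixed error. Part (i) applies, for instance, to Villadsen's algebras of finite stable rank greater than one \cite{Villadsen}.

The obstruction coming from nonlinear quasitraces can survive in the projective unitary group, even for very regular C*-algebras.

\begin{theoremA}\label{mainexample}
There is a simple, separable, unital, $\mathcal Z$-stable C*-algebra $A$, with stable rank one, strict comparison by quasitraces, and bounded commutators generation, such that:
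\begin{enumerate}[(i)]
\item $U_0(A)=SU_0(A)$, and $U_0(A)/\T$ is a simple group.
\item $U_0(A)/\T$ carries continuum many linearly independent continuous homogeneous quasimorphisms. In particular, it is unbounded, has infinite commutator width, and does not have BNG.
\end{enumerate}
\end{theoremA}

Let us comment on the proofs and their antecedents. We define $\rot_\tau$ by counting the positive eigenvalues of a hermitian form. This follows classical descriptions of the Maslov index by generating forms and Sturm sequences \cite{Givental,BL}; a K-theoretic Maslov index over C*-algebras appears in \cite{Wahl}. The finite dimensional model for Theorem \ref{mainQM} is the uniqueness of the Maslov quasimorphism, due to Barge and Ghys \cite{BG}. The function $\zeta_\phi$ is a Lie quasi-state in the sense of Entov and Polterovich \cite{EntovP}, and we use the order by positive paths of Eliashberg and Polterovich \cite{EP}. The main difficulty in Theorem \ref{mainQM} is that $\zeta_\phi$ is neither positive nor defined on matrices over $A$, while 1-quasitraces need not be 2-quasitraces (Kirchberg; see \cite{BR}). For Theorem \ref{mainlength} we represent a path of unitaries as a characteristic function in the sense of Liv\v{s}ic. We then shorten it by a general position argument followed by Lanczos tridiagonalization.

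We do not know whether bounded commutators generation can be omitted from Theorem \ref{mainQM} (ii) or Theorem \ref{mainBNG} (ii).

\section{Preliminaries}

From now on $A$ is a unital C*-algebra and $G=\tU(A)$. We write $\bar g$ for the image in $U_0(A)$ of $g\in G$. Note that $g\exp(ih)g^{-1}=\exp(i\bar gh\bar g^*)$ and that $\exp(it)$ is central for $t\in\R$. The hereditary subalgebra generated by $a\in A_+$ is denoted by $\her(a)$.

The number $\el(g)$ is also the infimum of the lengths of the paths representing $g$ (cf.\ \cite{Ringrose}). Distances in $G$ refer to the bi-invariant metric $\el(g'g^{-1})$. Along a path of length $l<\pi$ starting at $1$, all spectra lie in $\{e^{it}:|t|\leq l\}$. Taking logarithms we get
\begin{equation}\label{log}
\el(g)<\pi\ \Longrightarrow\ g=\exp(ih)\text{ with }\|h\|=\el(g).
\end{equation}
For $a,b\in A_{\sa}$, the path $e^{ita}e^{itb}e^{-it(a+b)}$ has speed $\|[a,e^{itb}]\|\leq2t\|a\|\|b\|$. Hence
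\begin{equation}\label{trotter}
\el\big(\exp(ia)\exp(ib)\exp(-i(a+b))\big)\leq\|a\|\|b\|.
\end{equation}

Write $g\leq g'$ if $g'g^{-1}$ is a product of elements $\exp(ih)$ with $h\geq0$. This preorder is invariant under left and right multiplication. Since $\exp(ih)\leq\exp(i\|h\|)$,
\begin{equation}\label{absorb}
\el(g'g^{-1})<\eta\ \Longrightarrow\ g'\leq\exp(i\eta)g.
\end{equation}

For $x\in A_{\sa}$ define
\[
c(x)=\exp(2i\arctan x),\qquad s(x)=\exp(i\pi)c(x).
\]
The image of $c(x)$ in $U_0(A)$ is the Cayley transform $U(x)=(1+ix)(1-ix)^{-1}$. The resolvent identity gives
\begin{equation}\label{cayley}
U(y)U(x)^*-1=2i(1-iy)^{-1}(y-x)(1+ix)^{-1}.
\end{equation}

\begin{lemma}\label{cut}
Let $0<\epsilon\leq\pi$ and $m\in\N$. If $g\in\widetilde{SU}_0(A)$ and $\el(g)<m\epsilon$, then $g$ is a product of $m$ elements $\exp(ik)$ with $k\in\overline{[A,A]}\cap A_{\sa}$ and $\|k\|<\epsilon$.
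\end{lemma}
\begin{proof}
Write $g=\prod_j\exp(ih_j)$ with $\sum_j\|h_j\|<m\epsilon$. The path $\prod_j\exp(ith_j)$ stays in $\ker\Delta$ and has speed less than $m\epsilon$. Divide $[0,1]$ into $m$ equal parts and apply \eqref{log} to the increments.
\end{proof}

Homogeneous quasimorphisms are invariant under conjugation and additive on commuting elements (\cite[Section 2.2]{Calegari}). We use this without further mention.

\begin{lemma}\label{lipschitz}
A homogeneous quasimorphism $\phi$ on $G$ that is bounded near $1$ is Lipschitz.
\end{lemma}
\begin{proof}
Let $D$ be the defect. Cutting paths into short pieces, we find $K$ such that $|\phi(g)|\leq K(\el(g)+1)$ for all $g$. Then
\[
n|\phi(g')-\phi(g)|\leq|\phi(g'^ng^{-n})|+D\leq Kn\,\el(g'g^{-1})+K+D.
\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

A 1-quasitrace is a map $\tau\colon A_{\sa}\to\R$ that is linear on commutative C*-subalgebras and satisfies $\tau(x^*x)=\tau(xx^*)\geq0$. It is a quasitrace if it extends to a 1-quasitrace on $M_2(A)$. It then has a canonical extension to every $M_n(A)$. The function $d_\tau(a)=\lim_k\tau(a^{1/k})$, defined on positive matrices, is subadditive, additive on orthogonal sums, and monotone for Cuntz subequivalence $\precsim$. For $a\in A_+$ we have $\tau(a)=\int_0^\infty d_\tau((a-t)_+)\,dt$. These facts are due to Blackadar and Handelman. So is the correspondence between quasitraces and lower semicontinuous subadditive rank functions, which we use in the following form.

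\begin{theorem}[{\cite[Theorem II.2.2]{BH}}]\label{BHthm}
Let $\nu\colon A_+\to[0,\infty)$ be lower semicontinuous. Suppose that $\nu(a)\leq\nu(b)$ whenever $a\in\her(b)$, that $\nu(x^*x)=\nu(xx^*)$ for all $x\in A$, and that $\nu(a+b)\leq\nu(a)+\nu(b)$ for all $a,b\in A_+$, with equality if $ab=0$. Then $\nu=d_\tau$ for a quasitrace $\tau$ (possibly zero).
\end{theorem}

Finally, $A$ has \emph{$r$-comparison} if $a\precsim b$ whenever $a,b$ are positive matrices over $A$ with $d_\tau(a)+r<d_\tau(b)$ for all $\tau\in\QT(A)$. The infimum of such $r\geq 0$ is $\rc(A)$.

\section{Rotation numbers}

We regard elements of $A^n$ as columns. Let $H\in M_n(A)_{\sa}$ and $V\in A^n$, and set $T=H+iVV^*$. If $T$ or $T^*$ annihilates a vector $\xi$ in a representation, then taking the imaginary part of $\langle T\xi,\xi\rangle$ gives $VV^*\xi=0$. Hence:
\begin{equation}\label{criterion}
\parbox{0.8\textwidth}{$T$ is invertible if and only if no unital representation of $M_n(A)$ has a vector $\xi\neq0$ with $H\xi=0$ and $VV^*\xi=0$.}
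\end{equation}
When $T$ is invertible we define
\[
S=S(H,V)=1-2iV^*T^{-1}V\in A.
\]
From $T=T^*+2iVV^*$ we get
\begin{equation}\label{scatter}
T^{-1}VS^*=(T^*)^{-1}V,
\end{equation}
and so $SS^*=1$. Since $S(-H,V)=S^*$, the element $S$ is unitary.

A \emph{word} is a tuple $\x=(x_1,\dots,x_n)$ of elements of $A_{\sa}$, called its letters. Set $c(\x)=c(x_1)\cdots c(x_n)$ and $s(\x)=s(x_1)\cdots s(x_n)$. Every element of $G$ has the form $c(\x)$. Let $H(\x)\in M_n(A)_{\sa}$ have diagonal $x_1,\dots,x_n$, all entries above the diagonal equal to $i$, and all entries below it equal to $-i$. Let $V_n=(1,\dots,1)^t$. Then $H(\x)+iV_nV_n^*$ is upper triangular, with diagonal entries $x_j+i$ and with $2i$ above the diagonal. It is therefore invertible, and expanding its inverse gives
\begin{equation}\label{wordS}
S(H(\x),V_n)=\prod_{j=1}^n\big(1-2i(x_j+i)^{-1}\big)=\overline{s(\x)}.
\end{equation}

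Fix $\tau\in\QT(A)$, and for a selfadjoint matrix $H$ set $m_\tau(H)=d_\tau(H_+)$. Since $H\leq H'$ implies $H_+\precsim H'_+$, we have
\[
m_\tau(X^*HX)\leq m_\tau(H),\qquad m_\tau(H+H')\leq m_\tau(H)+m_\tau(H').
\]
For a word with $n$ letters set $q(\x)=m_\tau(H(\x))-n/2$. The matrix $H(\x\y)$ of a concatenation differs from $H(\x)\oplus H(\y)$ by a matrix of the form $X^*\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)X$. Therefore
\begin{equation}\label{quasiadd}
|q(\x\y)-q(\x)-q(\y)|\leq1.
\end{equation}

\begin{lemma}\label{welldefined}
If $c(\x)=c(\y)$, then $|q(\x)-q(\y)|\leq3$.
\end{lemma}
\begin{proof}
\emph{Claim}: $q$ is constant along any smooth path of words on which $c$ is constant.

Proof: Write $H$, $T$, $V$ for the associated matrices, and let $Y=T^{-1}\dot H(T^*)^{-1}$. By \eqref{wordS} and \eqref{scatter}, $0=\dot SS^*=2iV^*YV$. Hence
\[
\dot H=TYT^*=Z^*H+HZ,\quad\text{where }Z=\tfrac12YH-iYVV^*.
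\]
The solution of $\dot X=-ZX$, $X(0)=1$, is invertible, and $X^*HX$ is constant. So $m_\tau(H)$ is constant, which proves the claim.

Through $c$, identify letters with the elements of $G$ of length less than $\pi$. Let $\Omega$ be the open unit ball of $G$. As $\Omega$ is connected and symmetric and $G$ is simply connected, $G$ is presented as a monoid by the generators $\Omega$, the relation that $(1)$ is the empty word, and the relations $(g)(g')=(gg')$ for $g,g',gg'\in\Omega$. Consider deformations of two adjacent letters of the form
\[
t\mapsto\big(g\exp(ith),\ \exp(i(1-t)h)\big),\qquad0\leq t\leq1.
\]
These deformations and their reverses let us move a trivial letter past any letter. They also let us split a letter into letters from $\Omega$, using up trivial letters, and apply the above relations. Hence, after appending enough zeros, $\x$ and $\y$ are joined by a piecewise smooth path of words on which $c$ is constant.

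For a word $\mathbf 0$ of zeros, $H(\mathbf 0)$ is a purely imaginary scalar matrix, so its spectrum is symmetric. Its kernel has dimension at most one, by \eqref{criterion}. Thus $|q(\mathbf 0)|\leq1/2$, and by \eqref{quasiadd} appending zeros changes $q$ by at most $3/2$. The lemma now follows from the claim.
\end{proof}

\begin{theorem}\label{rotation}
There is a continuous homogeneous quasimorphism $\rot_\tau$ on $G$ with $\rot_\tau(\exp(ih))=\tau(h)$ for all $h\in A_{\sa}$. For every word $\x$,
\begin{equation}\label{rotm}
|\rot_\tau(s(\x))-2\pi m_\tau(H(\x))|\leq2\pi.
\end{equation}
\end{theorem}
\begin{proof}
Set $\rot_\tau(c(\x))=2\pi\lim_kq(\x^k)/k$. By \eqref{quasiadd} and Lemma \ref{welldefined}, this is a well defined homogeneous quasimorphism, and $|\rot_\tau(c(\x))-2\pi q(\x)|\leq2\pi$. It is bounded on one-letter words, so it is continuous by Lemma \ref{lipschitz}.

Suppose that $A=\C$. Then $\rot_\tau$ is a linear function on $G\cong\R$. If $\x$ consists of $k$ copies of a sufficiently large $\lambda$, then $q(\x)=k/2$, so $|\rot_\tau(c(\lambda))-\pi|\leq2\pi/k$. Letting $\lambda\to\infty$ and then $k\to\infty$ gives $\rot_\tau(\exp(i\pi))=\pi$.

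In general, let $x\in A_{\sa}$. On matrices over $C^*(x,1)$, the function $d_\tau$ is the integral of the rank against the spectral measure of $x$ determined by $\tau$. Integrating the scalar case gives $\rot_\tau(c(x))=\tau(2\arctan x)$. By homogeneity, $\rot_\tau(\exp(ih))=\tau(h)$ for all $h$. Finally, $s(\x)=\exp(in\pi)c(\x)$ for a word with $n$ letters, which gives \eqref{rotm}.
\end{proof}

For a quasitrace that is not normalized, we define $\rot_\tau$ by scaling.

\section{Quasimorphisms}

In this section we prove Theorem \ref{mainQM}. In the lemmas below, $\phi$ is a continuous homogeneous quasimorphism on $G$, with defect $D$ and Lipschitz constant $K$, and $\zeta=\zeta_\phi$.

The function $\zeta$ is continuous, linear on commutative C*-subalgebras, and invariant under conjugation by $U_0(A)$. Also, $|\zeta(h)|\leq K\|h\|$. For $a\in A_{\sa}$, let $\mu_a$ be the signed measure such that $\zeta(f(a))=\int f\,d\mu_a$. For $a\in A_+$ define
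\[
\nu(a)=\nu_\phi(a)=\sup\{\zeta(e):e\in\her(a),\ 0\leq e\leq1\}\in[0,K].
\]
Our goal is to show that Theorem \ref{BHthm} applies to $\nu$.

Let $\mathcal G$ be the norm closure of $GL_0(A)$. It is closed under products and adjoints, and it contains $A_{\sa}$. By polar decomposition and continuity, $\zeta(x^*x)=\zeta(xx^*)$ for $x\in\mathcal G$.

\begin{lemma}\label{nubasic}
Let $a,b\in A_+$.
\begin{enumerate}[(i)]
\item If $a\in\her(b)$, then $\nu(a)\leq\nu(b)$. If $ab=0$, then $\nu(a+b)\geq\nu(a)+\nu(b)$.
\item $\nu$ is lower semicontinuous, and $\nu(x^*x)=\nu(xx^*)$ for $x\in\mathcal G$. In particular, $\nu(xax^*)\leq\nu(a)$ for $x\in\mathcal G$.
\item $\mu_a((0,\infty))=\nu_\phi(a)-\nu_{-\phi}(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) is clear.

(ii) The elements $x^*yx$ of norm less than $1$, with $y\geq0$, are dense among the positive contractions of $\her(x^*x)$. Taking $x=a^{1/2}$ and varying $a$ gives lower semicontinuity. If $x\in\mathcal G$, then
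\[
\zeta(x^*yx)=\zeta(y^{1/2}xx^*y^{1/2})=\zeta(|x^*|y|x^*|),
\]
and the three elements have the same norm. So $\nu(x^*x)\leq\nu(xx^*)$, and equality follows by symmetry. Finally, $\nu(xax^*)=\nu(a^{1/2}x^*xa^{1/2})\leq\nu(a)$.

(iii) Let $f_n(t)=\min(nt,1)$. The positive contractions $e\in\her(a)$ with $f_n(a)e=e$ for large $n$ are dense among all of them. For such $e$ and $n$,
\[
\zeta(f_n(a))=\zeta(e)+\zeta(f_n(a)-e)\geq\zeta(e)-\nu_{-\phi}(a).
\]
Thus $\mu_a((0,\infty))\geq\nu_\phi(a)-\nu_{-\phi}(a)$. Replacing $\phi$ by $-\phi$ gives the opposite inequality.
\end{proof}

Call $\phi$ \emph{positive} if $\zeta\geq0$ on $A_+$. In this case $\mu_x((t,\infty))=\nu((x-t)_+)$ for $x\in A_{\sa}$. If $x\leq y$, then $x_+^3\leq x_+y_+x_+$, so $\nu(x_+)\leq\nu(y_+)$. Applying this to $x-t$ and $y-t$ for all $t$, we get for positive $\phi$ that
\begin{equation}\label{dominance}
x\leq y\ \Longrightarrow\ \phi(c(x))\leq\phi(c(y)).
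\end{equation}

\begin{lemma}\label{monotone}
If $\phi$ is positive, then $g\leq g'$ implies $\phi(g)\leq\phi(g')$. Consequently, every continuous homogeneous quasimorphism $\phi$ is determined by $\zeta_\phi$.
\end{lemma}
\begin{proof}
Fix $h\geq0$. We first treat perturbations supported on a proper arc of the spectrum.

\emph{Claim}: Let $f\in C(\T,\R)$ vanish on an open arc. For $g\in G$ and $k=f(\bar g)hf(\bar g)$,
\[
\phi(\exp(itk)g)\geq\phi(g)-O(t^2)\quad\text{as }t\to0^+,
\]
uniformly in $g$.

Proof: Choose $\omega\in\T$ and $F\in C(\T,\R)$ such that $\lambda=\omega U(F(\lambda))$ on the support of $f$. Set
\[
x=F(\bar g),\qquad y=\tfrac12(1-ix)k(1+ix)\geq0,\qquad g_0=c(x)^{-1}g.
\]
The unitary $\bar g_0$ is a function of $\bar g$ that equals $\omega$ on the support of $f$. So it commutes with $x$ and $k$, and hence $g_0$ commutes with $c(x+ty)$ for all $t$. By \eqref{dominance},
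\[
\phi(c(x+ty)g_0)=\phi(c(x+ty))+\phi(g_0)\geq\phi(c(x))+\phi(g_0)=\phi(g).
\]
By \eqref{cayley}, $U(x+ty)U(x)^*=1+itk+O(t^2)$. So $c(x+ty)g_0$ is at distance $O(t^2)$ from $\exp(itk)g$. This proves the claim.

Choose $f_1,f_2$ as in the claim with $f_1^2+f_2^2=1$. Fix $g$, and set $u=\bar g$ and $k_j=f_j(u)hf_j(u)$. Then
\[
h-k_1-k_2=\sum_j[f_j(u),f_j(u)h].
\]
Approximating $f_j$ by Laurent polynomials, we see that this element lies in the closure of $[u,A]=\{a-uau^*:a\in A\}$. So, given $\eta>0$, there is $a\in A_{\sa}$ such that $h$ is within $\eta$ of $k_1+k_2+a-uau^*$. Set
\[
g_1=\exp(itk_1)g,\qquad g_2=\exp\big(itf_2(\bar g_1)hf_2(\bar g_1)\big)g_1.
\]
By the claim, $\phi(g_2)\geq\phi(g)-O(t^2)$. By \eqref{trotter}, the conjugate $\exp(ita)g_2\exp(-ita)$ is within $\eta t+o(t)$ of $\exp(ith)g$. As $\eta$ is arbitrary,
\[
\liminf_{t\to0^+}\frac{\phi(\exp(ith)g)-\phi(g)}{t}\geq0.
\]
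This holds for every $g$, so the continuous function $t\mapsto\phi(\exp(ith)g)$ is nondecreasing.

If $\zeta_\phi=0$, then both $\phi$ and $-\phi$ are positive. Hence $\phi(\exp(ih)g)=\phi(g)$ for all $h\geq0$ and all $g$, and so $\phi=0$. By linearity, this proves the last assertion.
\end{proof}

If $p$ is a projection, then $\exp(2\pi ip)$ is central in $G$. The next proof rests on a substitute for this fact when $p$ is only a support projection in the bidual.

\begin{lemma}\label{rankestimate}
Let $\phi$ be positive. If $0\leq k\leq2\pi$ and $g\in G$, then
\[
\phi(\exp(ik)g)\leq\phi(g)+2\pi\nu(k).
\]
\end{lemma}
\begin{proof}
\emph{Claim}: There is a universal constant $C$ with the following property. Let $e,e'$ be positive contractions with $e'e=e$, and set $w=\exp(2\pi ie)$ and $w'=\exp(2\pi ie')$. If $h\in A_{\sa}$ and $\|h\|\leq\delta\leq(2\pi)^{-2}$, then
\[
\exp(ih)w\exp(-ih)\leq\exp(iC\delta^{3/2})w'.
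\]

Proof: Let $v=\bar w$ and $a=h-vhv^*$. By \eqref{trotter}, the left side is within $\delta^2$ of $\exp(ia)w$. We have
\[
a=\re\big((1-v)h(1+v)^*\big)\leq\delta^{1/2}|1-v|^2+\delta^{3/2}=:b.
\]
So $\exp(ia)\leq\exp(i(b-a))\exp(ia)$, and the right side is within $O(\delta^{3/2})$ of $\exp(ib)$. Next, $|1-v|^2\leq4\pi^2e(1-e)\leq4\pi^2(e'-e)$. Since $b$, $e$, and $e'$ commute, this gives $\exp(ib)w\leq\exp(i\delta^{3/2})w'$. The claim now follows from \eqref{absorb}.

Fix $\eta>0$. Choose continuous functions $f_m\colon[0,\infty)\to[0,1]$, for $m\geq0$, each vanishing near $0$, such that $f_0=1$ on $[\eta,\infty)$ and $f_{m+1}f_m=f_m$. Let $w_m=\exp(2\pi if_m(k))$. Then $\exp(ik)\leq\exp(i\eta)w_0$ and $\phi(w_m)\leq2\pi\nu(k)$.

Any fixed $g'\in G$ is, for all large $m$, a product of $m$ exponentials with exponents of norm $O(1/m)$. Applying the claim $m$ times gives $g'w_0g'^{-1}\leq\exp(iO(m^{-1/2}))w_m$. Thus, given $N$, there is $m$ such that $g^j\exp(ik)g^{-j}\leq\exp(2i\eta)w_m$ for $0\leq j<N$. It follows that
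\[
(\exp(ik)g)^N=\Big(\prod_{j=0}^{N-1}g^j\exp(ik)g^{-j}\Big)g^N\leq\exp(2iN\eta)w_m^Ng^N.
\]
By Lemma \ref{monotone},
\[
N\phi(\exp(ik)g)\leq2N\eta K+2\pi N\nu(k)+N\phi(g)+D.
\]
Divide by $N$, let $N\to\infty$, and then let $\eta\to0$.
\end{proof}

\begin{lemma}\label{subaddpositive}
If $\phi$ is positive, then $\nu(a+b)\leq\nu(a)+\nu(b)$ for all $a,b\in A_+$.
\end{lemma}
\begin{proof}
Let $x\in A_{\sa}$ and $y\geq0$. We show first that
\begin{equation}\label{interlace}
\phi(c(x+y))\leq\phi(c(x))+2\pi\nu(y).
\end{equation}
Set $v_t=U(x+ty)U(x)^*$ for $t\in[0,1]$, and $\theta_0=\pi-2\arctan\|x\|$. For $0<\theta<\theta_0$ we have $e^{-i\theta}U(x)=U(x_\theta)$, where $x_\theta=\tan(\arctan x-\theta/2)$. The element $x+ty-x_\theta$ is positive and invertible. By \eqref{cayley}, $e^{-i\theta}$ is not in the spectrum of $v_t$. So $v_t$ has a logarithm $ik_t$, continuous in $t$, with $0\leq k_t\leq2\pi-\theta_0$ and $k_0=0$. By uniqueness of path lifting, $c(x+y)=\exp(ik_1)c(x)$. Moreover, $k_1\in\her(|v_1-1|^2)$, and by \eqref{cayley} the element $|v_1-1|^2$ is dominated by a multiple of $(1-ix)^{-1}y(1+ix)^{-1}$. Hence $\nu(k_1)\leq\nu(y)$, and \eqref{interlace} follows from Lemma \ref{rankestimate}.

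Applying \eqref{interlace} twice, we get
\[
\phi\big(c(-n+n^2a+n^2b)\big)-\phi(c(-n))\leq2\pi(\nu(a)+\nu(b)).
\]
The left side is the integral of $2\arctan(n^2t-n)+2\arctan n$ against $\mu_{a+b}$. As $n\to\infty$, it tends to $2\pi\mu_{a+b}((0,\infty))=2\pi\nu(a+b)$.
\end{proof}

To remove positivity, we pass to hereditary subalgebras on which $\zeta$ is almost positive, as in the proof of the Hahn decomposition.

\begin{lemma}\label{subadd}
For arbitrary $\phi$, we have $\nu(a+b)\leq\nu(a)+\nu(b)$ for all $a,b\in A_+$.
\end{lemma}
\begin{proof}
For a positive contraction $e$ we have $\zeta(e)=\int_0^1\mu_e((t,\infty))\,dt$. By Lemma \ref{nubasic} (iii), there is thus $t\geq 0$ with $\nu_\phi((e-t)_+)-\nu_{-\phi}((e-t)_+)\geq\zeta(e)$. Letting $e$ run through a maximizing sequence in $\her(a+b)$, we obtain $d_n\in\her(a+b)_+$ such that
\[
\nu_\phi(d_n)\to\nu_\phi(a+b),\qquad\nu_{-\phi}(d_n)\to0.
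\]
Choose positive contractions $e_n\in\her(d_n)$ with $\zeta(e_n)\to\nu(a+b)$. Set
\[
x_n=e_n^{1/2}(a+b+\delta_n)^{-1/2}\in\mathcal G,\qquad a_n=x_nax_n^*,\qquad b_n=x_nbx_n^*,
\]
where $\delta_n>0$ is so small that $\|a_n+b_n-e_n\|<1/n$. Then $a_n,b_n$ are contractions in $\her(d_n)$, with $\nu(a_n)\leq\nu(a)$ and $\nu(b_n)\leq\nu(b)$.

Let $B$ be obtained by adjoining a new unit to $\prod_n\her(d_n)$. The coordinate maps extend to unital homomorphisms $\pi_n\colon B\to A$, and the quotient map $B\to\C$ induces a homomorphism $\chi\colon\tU(B)\to\tU(\C)=\R$. For a free ultrafilter $\omega$, the formula
\[
\Phi(g)=\lim_{n\to\omega}\phi(\pi_n(g))+2K\chi(g)
\]
defines a Lipschitz homogeneous quasimorphism on $\tU(B)$. If $(y_n)_n+t\in B_+$, then $t\geq0$ and $\|(y_n)_-\|\leq t$. Hence
\[
\zeta(y_n+t)+2Kt\geq\zeta((y_n)_+)\geq-\|y_n\|\,\nu_{-\phi}(d_n).
\]
So $\Phi$ is positive. Let $\alpha=(a_n)_n$ and $\beta=(b_n)_n$. By Lemma \ref{subaddpositive} applied in $B$,
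\[
\nu(a+b)=\zeta_\Phi(\alpha+\beta)\leq\nu_\Phi(\alpha+\beta)\leq\nu_\Phi(\alpha)+\nu_\Phi(\beta)\leq\nu(a)+\nu(b).\qedhere
\]
\end{proof}

\begin{lemma}\label{tracial}
We have $\nu(x^*x)=\nu(xx^*)$ for all $x\in A$.
\end{lemma}
\begin{proof}
Fix $\epsilon>0$. Set $a=(x^*x-\epsilon)_+$ and $v=x\max(x^*x,\epsilon)^{-1/2}$. Then $v$ is a contraction, $v^*va=a$, and $b=vav^*$ belongs to $\her(xx^*)$. By lower semicontinuity and symmetry, it suffices to prove that $\nu(a)\leq\nu(b)$.

For $\lambda\in\T$, the elements $y=1+\lambda v$ and $y'=\lambda+v^*$ belong to $\mathcal G$, and $ya^{1/2}=y'va^{1/2}$. Thus
\[
\nu(a^{1/2}y^*ya^{1/2})=\nu(yay^*)=\nu(y'by'^*)\leq\nu(b).
\]
Let $f\geq0$ be continuous with $f(-\re\lambda)>0$. If $y\xi=0$ in some representation, then $v\xi=-\bar\lambda\xi$, and so $v^*\xi=-\lambda\xi$, as $v$ is a contraction. It follows that $y^*y+f(\re v)$ is invertible. Lemma \ref{subadd} now gives
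\[
\nu(a)\leq\nu(a^{1/2}y^*ya^{1/2})+\nu(a^{1/2}f(\re v)a^{1/2})\leq\nu(b)+\nu(f(\re v)).
\]
Choose $N$ pairs $(\lambda,f)$ such that the functions $f$ have disjoint supports. By Lemma \ref{nubasic} (i), one of them has $\nu(f(\re v))\leq K/N$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainQM}]
(i) By Lemmas \ref{nubasic}, \ref{subadd}, and \ref{tracial} and Theorem \ref{BHthm}, there are quasitraces $\tau_\pm$ with $\nu_{\pm\phi}=d_{\tau_\pm}$. Integrating Lemma \ref{nubasic} (iii) over the elements $(a-t)_+$ gives $\zeta=\tau_+-\tau_-$. The map $\phi\mapsto\zeta_\phi$ is injective by Lemma \ref{monotone} and surjective by Theorem \ref{rotation}.

If $\phi$ is a homomorphism, then \eqref{trotter}, applied to $ta$ and $tb$ with $t\to0$, shows that $\zeta$ is additive. Conversely, if $\zeta$ is additive, then it is a bounded tracial functional. Then $\zeta\circ\Delta$ is a continuous homomorphism, and it equals $\phi$ by injectivity.

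(ii) Let $\phi$ be any homogeneous quasimorphism, of defect $D$, and let $\zeta=\zeta_\phi$. By hypothesis, $A_0=[A,A]\cap A_{\sa}$ is closed. Every contraction is a linear combination of four exponentials with bounded coefficients, and $[u,y]=u(yu)u^*-yu$ for a unitary $u$. Taking real parts, we find $m$ and $C$ such that each $h\in A_0$ can be written as
\[
h=\sum_{j=1}^m(y_j-u_jy_ju_j^*),\qquad u_j\in U_0(A),\ y_j\in A_{\sa},\ \|y_j\|\leq C\|h\|.
\]
By \cite[Theorem 5.2]{RobertNormal} (see the proof of \cite[Lemma 4.1]{CR}), if $a,b\in A_{\sa}$ are small enough, then $e^{i(a+b)}$ is the product of a $U_0(A)$-conjugate of $e^{ia}$ and one of $e^{ib}$. All three unitaries are close to $1$, so the identity lifts to $G$. Hence, for small $h\in A_0$, the element $\exp(ih)$ is a product of conjugates of the $2m$ elements $\exp(\pm iy_j)$. Thus $|\zeta(h)|\leq2mD$ for such $h$. By Lemma \ref{cut}, there is $C'$ such that $|\phi|\leq C'(\el+1)$ on $\widetilde{SU}_0(A)$.

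Apply this to $\prod_j\exp(ina_j)$ and let $n\to\infty$. We get
\[
\Big|\sum_j\zeta(a_j)\Big|\leq C'\sum_j\|a_j\|\quad\text{whenever }\sum_ja_j\in A_0.
\]
Consequently the function
\[
p(a)=\inf\Big\{\sum_j\big(\zeta(a_j)+C'\|a_j\|\big):a-\sum_ja_j\in A_0\Big\}
\]
is finite on $A_{\sa}$ and sublinear over $\Q$. The Hahn-Banach theorem gives a $\Q$-linear map $\lambda\colon A_{\sa}\to\R$ with $\lambda\leq p$. It vanishes on $A_0$ and satisfies $|\zeta(a)-\lambda(a)|\leq C'\|a\|$. So $\phi-\lambda\circ\Delta$ is bounded near $1$, and it is continuous by Lemma \ref{lipschitz}.
\end{proof}

\section{Exponential length}

By Lemma \ref{monotone} and \eqref{absorb}, $\rot_\tau$ is 1-Lipschitz for each $\tau\in\QT(A)$. So $\rho$ is 1-Lipschitz, and $\rho\leq\el$. In this section we prove the upper bound in Theorem \ref{mainlength}.

Call a pair $(H,V)$ \emph{admissible} if $H-t+iVV^*$ is invertible for all $t\geq0$. In this case $S(H-t,V)$ traces a path from $1$ to $S(H,V)$ as $t$ decreases from $\infty$ to $0$. Let $\widetilde S(H,V)\in G$ be the class of this path. The admissible pairs of a given size form an open set, on which $\widetilde S$ is continuous.

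If $\x$ is a word, then $H(\x)-t=H(\x-t)$, where $t$ is subtracted from each letter. Also, $s(\x-t)\to1$ as $t\to\infty$. So $(H(\x),V_n)$ is admissible, and by \eqref{wordS}
\[
\widetilde S(H(\x),V_n)=s(\x).
\]
We shall recover words from pairs by means of the matrices
\[
\kappa_k(H,V)=(V,HV,\dots,H^{k-1}V)\colon A^k\to A^n.
\]

\begin{lemma}\label{jacobi}
Let $(H,V)$ be admissible. Suppose that $\kappa_N(H,V)$ is left invertible, and let $Q$ be the projection onto the orthogonal complement of its range. If $QHQ\leq-\epsilon Q$ for some $\epsilon>0$, then $\widetilde S(H,V)=s(\y)$ for a word $\y$ with $N$ letters.
\end{lemma}
\begin{proof}
By the Gram-Schmidt process, $\kappa_N(H,V)=WR$, where $W=(w_1,\dots,w_N)$ is an isometry and $R$ is upper triangular with invertible diagonal entries. Then $V=w_1\beta$ with $\beta$ invertible. For $j<N$, $Hw_j$ is a combination of $w_1,\dots,w_{j+1}$ whose last coefficient is invertible. So $W^*HW$ is tridiagonal with invertible entries next to the diagonal, and $QHw_j=0$ for $j<N$.

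For $t\geq0$, eliminate the invertible corner $Q(H-t)Q$ by taking a Schur complement. We get $S(H-t,V)=S(J(t),e_1\beta)$, where $e_1$ is the first basis column. Here $J(t)$ agrees with $W^*HW-t$, except that a bounded continuous selfadjoint function of $t$ is added to the last diagonal entry.

Let $J_j$ be the upper left $j\times j$ corner of $J(t)$. Write $v=e_1\beta$ in every size, and set $T_j=J_j+ivv^*$. A vector annihilated by $J_j$ and $vv^*$ has first coordinate zero, and then successively all coordinates zero. So $T_j$ is invertible by \eqref{criterion}. Set $S_j=S(J_j,v)$ and $S_0=1$.

\emph{Claim}: $S_jS_{j-1}^*=S(h,b)$ for some $h\in A_{\sa}$ and invertible $b\in A$, both continuous in $t$, with $h+t$ and $b$ bounded.

Proof: For $j=1$ take $h=J_1$ and $b=\beta$. For $j>1$ write
\[
T_j=\begin{pmatrix}T&B\\B^*&a\end{pmatrix},\qquad b=B^*(T^*)^{-1}v,\qquad h=a-\re(B^*T^{-1}B),
\]
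where $T=T_{j-1}$. Then $a-B^*T^{-1}B=h+ibb^*$, and block inversion gives
\[
S_j=S_{j-1}-2ib^*(h+ibb^*)^{-1}B^*T^{-1}v.
\]
Multiplying by $S_{j-1}^*$ and using \eqref{scatter}, we get $S_jS_{j-1}^*=S(h,b)$. Up to invertible factors, $b^*$ is the upper right entry of $T^{-1}$. This entry is invertible, because deleting the first column and the last row of $T$ leaves a triangular matrix with invertible diagonal. Finally, $T^{-1}\to0$ as $t\to\infty$, which gives the boundedness. This proves the claim.

The unitary $S(h,b)$ is the image of $s(y_j(t))$, where $y_j(t)=b^{-1}h(b^*)^{-1}$. For large $t$ we have $y_j(t)\leq-t/(2\|b\|^2)$, so $s(y_j(t))\to1$. Thus $s(y_N(t))\cdots s(y_1(t))$ is the lift of $S(H-t,V)$ that tends to $1$ at infinity. Evaluate it at $t=0$.
\end{proof}

In the next two lemmas $H\in M_n(A)_{\sa}$ and $\delta>0$ are fixed. Let $E_-$ be the closure of $(H+\delta)_-A^n$, which is an $H$-invariant right submodule of $A^n$. Call $V\in A^n$ \emph{$k$-generating} if
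\[
\kappa_k(H,V)A^k+E_-=A^n.
\]

\begin{lemma}\label{generatingword}
If $(H,V)$ is admissible and $V$ is $L$-generating, then $\widetilde S(H,V)$ is a limit of elements $s(\y)$, where $\y$ has $L+1$ letters.
\end{lemma}
\begin{proof}
Let $\gamma=f(H)$, where $f(\lambda)=1$ for $\lambda\geq-\delta$ and $f(\lambda)=(\delta/|\lambda|)^{1/2}$ otherwise. Consider the pairs $(\gamma^\theta H\gamma^\theta,\gamma^\theta V)$ for $0\leq\theta\leq1$. An eigenvector of $\gamma^\theta H\gamma^\theta$ with eigenvalue $t\geq0$ is fixed by $\gamma$ and is an eigenvector of $H$ with the same eigenvalue. So these pairs are admissible, by \eqref{criterion}. They all have the same $S$, hence the same $\widetilde S$. Let $(H',V')$ be the pair at $\theta=1$.

The matrix $P=H'+\delta=(H+\delta)_+$ annihilates $E_-$ and satisfies $PH^jV=PH'^jV'$. Set $N=L+1$. Since $V$ is $L$-generating, the range of $P$ is contained in that of $\kappa_N(H',V')$. So $P=\kappa_N(H',V')Y$ for some matrix $Y$.

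For $\eta\geq0$ set
\[
H''=H'\oplus\operatorname{diag}(-\delta,-2\delta,\dots,-N\delta),\qquad V''=V'\oplus\eta V_N.
\]
This pair is admissible by \eqref{criterion}, and $\widetilde S(H'',V'')\to\widetilde S(H,V)$ as $\eta\to0$. For $\eta>0$, the last $N$ rows of $\kappa=\kappa_N(H'',V'')$ form a multiple of an invertible Vandermonde matrix. So $\kappa$ is left invertible. Let $Q$ be as in Lemma \ref{jacobi}. Since $P\oplus0=\kappa\,(Y\ \ 0)+O(\eta)$, we have $Q(P\oplus0)=O(\eta)$. As $H''\leq(P\oplus0)-\delta$, it follows that $QH''Q\leq-\frac\delta2Q$ for small $\eta$. Now apply Lemma \ref{jacobi}.
\end{proof}

The following lemma is the only place where comparison is used.

\begin{lemma}\label{shorten}
Suppose that $A$ has $r$-comparison and that $m_\tau(H+2\delta)+r+1<k$ for all $\tau\in\QT(A)$. Then every $(k+1)$-generating column $V$ is a limit of $k$-generating columns.
\end{lemma}
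\begin{proof}
Abbreviate $\kappa_k(H,\cdot)$ to $\kappa(\cdot)$, and set $M=\kappa(V)A^k+E_-$. By hypothesis, $H^kV$ generates the right module $A^n/M$. So for $0\leq j,l<k$ there are $c_{jl}\in A$ such that
\[
H^j(H^{k-l}V)\equiv H^kVc_{jl}\pmod M.
\]
We may take $c_{jl}=0$ for $j<l$ and $c_{jj}=1$, so that the matrix $(c_{jl})$ is invertible. Combining the columns $H^{k-l}V$ by means of its inverse, we get $W_0,\dots,W_{k-1}\in A^n$ such that
\begin{equation}\label{dual}
H^jW_j\equiv H^kV\quad\text{and}\quad H^jW_l\equiv0\ \ (j\neq l)\pmod M.
\end{equation}

Let $f\colon\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,-2\delta]$ and to $1$ on $[-\delta,\infty)$. Then $(1-f(H))A^n\subseteq E_-$. Fix $\epsilon>0$, and set $X=f(H)\kappa(V)$ and $B=(\epsilon^4-X^*X)_+\in M_k(A)$. As $B+X^*X$ is invertible,
\[
d_\tau(B)\geq k-d_\tau(X^*X)\geq k-m_\tau(H+2\delta)>r+1
\]
for all $\tau\in\QT(A)$. Hence $1\precsim B$, and there is $a=(a_j)_{0\leq j<k}\in B^{1/2}A^k$ with $a^*a=1$. Since $\|Xa\|\leq\epsilon^2$, the image of $\kappa(V)a$ in the Banach space $A^n/E_-$ has norm at most $\epsilon^2$.

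Set $W=\sum_lW_la_l^*$. By \eqref{dual},
\[
\kappa(W)a=\sum_{j,l}H^jW_la_l^*a_j\equiv H^kV+\kappa(V)b\pmod{E_-}
\]
for some $b\in A^k$. The congruences \eqref{dual} do not depend on $\epsilon$, and $\|a\|=1$. So $W$ and $b$ may be taken bounded independently of $\epsilon$. For $y\in A^k$ and $y'\in A$ we have, modulo $E_-$,
\[
\kappa(V+\epsilon W)\big(y+(\epsilon^{-1}a-b)y'\big)\equiv\kappa(V)y+H^kVy'+\epsilon^{-1}\kappa(V)ay'+\epsilon\,\kappa(W)(y-by').
\]
As an operator from $A^k\oplus A$ to $A^n/E_-$, the right side is within $O(\epsilon)$ of $\kappa_{k+1}(H,V)$, which is surjective. Surjective operators between Banach spaces form an open set. So $V+\epsilon W$ is $k$-generating for small $\epsilon$.
\end{proof}

\begin{theorem}\label{fewletters}
Suppose that $\QT(A)\neq\varnothing$ and that $A$ has $r$-comparison. Let $\x$ be a word, and let $L$ be an integer with $L>\frac{1}{2\pi}\rho(s(\x))+r+2$. Then $s(\x)$ is a limit of elements $s(\y)$, where $\y$ has $L+1$ letters.
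\end{theorem}
\begin{proof}
Say $\x$ has $n$ letters, and let $H=H(\x)$ and $V=V_n$. Apply \eqref{rotm} to the word $\x+2\delta$. By the continuity of $\rho$, we can choose $\delta>0$ such that $m_\tau(H+2\delta)+r+1<L$ for all $\tau\in\QT(A)$.

Let us show that $\kappa_k(H,V)$ is surjective for some $k$. Otherwise none of the matrices $\sum_{j<k}H^jVV^*H^j$ is invertible, and by compactness some state of $M_n(A)$ vanishes on all of them. In its GNS representation, the vectors annihilated by every $VV^*H^j$ form a nonzero closed $H$-invariant subspace. On this subspace $VV^*=0$, and $H$ has a real approximate eigenvalue $t$. This contradicts the invertibility of $H(\x-t)+iVV^*$.

So $V$ is $k$-generating for some $k\geq L$. By repeated use of Lemma \ref{shorten}, $V$ is a limit of $L$-generating columns $V'$. For $V'$ close to $V$, the pair $(H,V')$ is admissible and $\widetilde S(H,V')$ is close to $s(\x)$. Lemma \ref{generatingword} completes the proof.
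\end{proof}

\begin{proof}[Proof of Theorem \ref{mainlength}]
Only the upper bound remains, and we may assume that $\rc(A)<\infty$. Fix $r>\rc(A)$ and $g\in G$. Let $M$ be the least integer greater than $\frac1{2\pi}\rho(g)+r+3$, and let $z=\exp(2\pi i)$. We apply Theorem \ref{fewletters} twice.

Write $g=c(\x)$, where $\x$ has an even number $2N$ of letters. Then $s(\x)=z^Ng$, and $\rho(z^Ng)\leq2\pi N+\rho(g)$. Taking $L=N+M-1$, we find that $z^Ng$ is a limit of elements $s(\y)$ with $N+M$ letters. Since $zs(y)^{-1}=s(-y)$ for each letter $y$, the element
\[
z^Mg^{-1}=z^{N+M}(z^Ng)^{-1}
\]
is also a limit of elements of the form $s(\x')$.

Now $\rho(z^Mg^{-1})\leq2\pi M+\rho(g)$, a bound that does not involve $N$. So Theorem \ref{fewletters} applies with $L=2M-1$ to every $s(\x')$ sufficiently close to $z^Mg^{-1}$. Hence $z^Mg^{-1}$ is a limit of elements $s(\y')=z^Mc(\y')$ with $2M$ letters. As $\el(c(\y'))\leq2M\pi$, we conclude that
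\[
\el(g)\leq2\pi M\leq\rho(g)+2\pi(r+4).
\]
Let $r$ decrease to $\rc(A)$.
\end{proof}

\section{Bounded normal generation}

\begin{proof}[Proof of Theorem \ref{mainBNG}]
Suppose that $\tau(a)+\tau(b)\neq\tau(a+b)$ for some $\tau\in\QT(A)$ and $a,b\in A_{\sa}$. The elements
\[
\exp(ina)\exp(inb)\exp(-in(a+b))
\]
belong to $\widetilde{SU}_0(A)$, and $|\rot_\tau|$ grows linearly along them. Since $|\rot_\tau|\leq\el$, the group $\widetilde{SU}_0(A)$ is unbounded.

Suppose now that every quasitrace is a trace. By Theorem \ref{mainQM}, $\rot_\tau=\tau\circ\Delta$ for all $\tau$, so $\rho$ vanishes on $\widetilde{SU}_0(A)$. By Theorem \ref{mainlength}, $\el\leq2\pi(\rc(A)+4)$ on this group.

(i) Each $u\in SU_0(A)$ lifts to some $g\in\widetilde{SU}_0(A)$. By Lemma \ref{cut}, the exponential length of $u$ in $SU_0(A)$ is at most $\el(g)$. This bounds the diameter. The same lemma, with $\epsilon=\pi$, writes $u$ as a product of at most $2\,\rc(A)+9$ exponentials. An arbitrary element $\prod_je^{ih_j}$ of $U_0(A)$ is the product of an element of $SU_0(A)$ and $e^{i\sum_jh_j}$. The bound on the exponential rank follows.

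(ii) By \cite[Theorem 3 (ii)]{CR}, if $A$ is simple with bounded commutators generation and $SU_0(A)$ is bounded, then $SU_0(A)/Z(SU_0(A))$ has BNG. Boundedness was proved in (i).
\end{proof}

\section{A counterexample}

To pass from $G$ to $U_0(A)$, we need the values of rotation numbers on the kernel $\pi_1(U_0(A))$ of the covering map.

\begin{lemma}\label{loops}
If two quasitraces $\sigma,\sigma'$ agree on all projections in matrices over $A$, then $\rot_\sigma$ and $\rot_{\sigma'}$ agree on $\pi_1(U_0(A))$.
\end{lemma}
\begin{proof}
Let $g\in\pi_1(U_0(A))$. By Bott periodicity, for large $n$ the corner embedding $G\to\tU(M_n(A))$ maps $g$ to $\exp(2\pi ip)\exp(-2\pi ip')$ for some projections $p,p'$. Both factors are central. By Lemma \ref{monotone}, the rotation number of the extension of $\sigma$ to $M_n(A)$ pulls back to $\rot_\sigma$. So $\rot_\sigma(g)=2\pi(\sigma(p)-\sigma(p'))$, and likewise for $\sigma'$.
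\end{proof}

\begin{proof}[Proof of Theorem \ref{mainexample}]
By \cite{OpenAI} (see \cite[Section 5]{BR}), there is a simple, separable, unital, stably finite C*-algebra $E$ with no tracial state. This is the only point in the paper where the solution of Kaplansky's problem is used. Tensoring with the CAR algebra, we may assume that $E$ is $\mathcal Z$-stable. Being stably finite, $E$ has a normalized quasitrace $\tau$. In this proof $\tau$ also denotes its normalized extension to each matrix algebra over $E$.

Choose a dense sequence $(t_n)_n$ in $[0,1]$. Let $k_1=1$ and $k_{n+1}=4^nk_n$. Set $A_n=C([0,1],M_{k_n}(E))$, and let $A$ be the inductive limit under the maps
\[
\psi_n(f)=\operatorname{diag}(f,\dots,f,f(t_n)),
\]
where $f$ occurs $4^n-1$ times. Then $A$ is the tensor product of $E$ with a simple Goodearl algebra \cite{Goodearl}. So $A$ is simple, separable, unital, stably finite, and $\mathcal Z$-stable. By \cite{Rordam}, it has stable rank one and strict comparison by quasitraces.

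(i) Since $A$ contains $E$ unitally, it has no tracial state. By Pop's theorem \cite{Pop}, it has bounded commutators generation. Moreover, $U_0(A)$ equals both $SU_0(A)$ and its own commutator subgroup (\cite[Theorem 5.3 (ii)]{CR}). Thus $U_0(A)/\T$ is simple by \cite[Theorem 1]{CR}.

(ii) Write $\psi_{n,m}\colon A_n\to A_m$ for the connecting maps. For $t\in[0,1]$ and selfadjoint $f\in A_n$, set
\[
\sigma_t(f)=\lim_{m\to\infty}\tau\big(\psi_{n,m}(f)(t)\big).
\]
Consecutive terms differ by at most $2\cdot4^{-m}\|f\|$, so the limit exists. We obtain compatible normalized quasitraces on the algebras $A_n$, and hence an element $\sigma_t\in\QT(A)$ (\cite[Section 4]{ERS}). Directly from the definition,
\[
\sigma_t(f)-\sigma_0(f)=\alpha_n\big(\tau(f(t))-\tau(f(0))\big),\quad\text{where }\alpha_n=\prod_{m\geq n}(1-4^{-m})>0.
\]
A projection in a matrix algebra over $A$ is equivalent to a projection $p$ over some $A_n$, and $\tau(p(t))$ does not depend on $t$. So $\sigma_t$ and $\sigma_0$ agree on projections. By Lemma \ref{loops}, $\phi_t=\rot_{\sigma_t}-\rot_{\sigma_0}$ vanishes on the central subgroup generated by $\pi_1(U_0(A))$ and $\exp(i\R)$. It therefore descends to a continuous homogeneous quasimorphism on $U_0(A)/\T$.

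For $f\in C([0,1],\R)\subseteq A_1$ we have $\phi_t(e^{if})=\alpha_1(f(t)-f(0))$. Hence the $\phi_t$, for $0<t\leq1$, are linearly independent. Each of them is unbounded. On the other hand, each is bounded on balls, on products of $n$ commutators, and on products of $n$ conjugates of $g^{\pm1}$, for any fixed $n$ and $g$. The remaining assertions follow.
\end{proof}

\end{document}
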